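# A direct proof of the Buss–Meyer factorisation of crossed products by crossed modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss and Meyer factorised the crossed product by a crossed module of locally compact groups into two crossed products by groups and two passages to a fibre. We give a simpler proof of their theorem, including its naturality. We pull the action back along one chain of six homomorphisms and apply three lemmas, each twice.

## 1. Introduction

A *crossed module* $(G,H)$ consists of locally compact groups $G$ and $H$, a continuous homomorphism $\partial\colon H\to G$, and a continuous action $c$ of $G$ on $H$ by automorphisms, such that
$$\partial(c_g h)=g\,\partial(h)\,g^{-1},\qquad c_{\partial h}(k)=hkh^{-1}.$$
It is *Abelian* if $G$ is Abelian and $c$ is trivial. Put
$$Z=\ker\partial,\qquad \bar H=H/Z,\qquad N=\overline{\partial H}.$$
Then $Z$ is Abelian and $N$ is normal in $G$.

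**Theorem** (Buss–Meyer [BM, Theorem 6.1]). *Suppose that $G$ and $H$ are Lie groups, or that $(N,\bar H)$ is equivalent to an Abelian crossed module. Let $X=\widehat Z$ and $L=G/N$. There are compact Abelian groups $K$ and $Y$ such that, for every action of $(G,H)$ by correspondences on a C\*-algebra $A$:*

1. *$A$ is naturally a $C_0(X)$-algebra;*
2. *its unit fibre $A_1$ carries a natural action of $K$ by correspondences;*
3. *$A_2=A_1\rtimes K$ is naturally a $C(Y)$-algebra;*
4. *the unit fibre $A_3$ of $A_2$ carries a natural action of $L$ by correspondences;*
5. *$A_3\rtimes L$ is naturally isomorphic to $A\rtimes(G,H)$.*

Naturality refers to equivariant correspondences and their isomorphisms. There are no countability assumptions.

**Previous work.** The only proof I know is the original one. It cuts $(G,H)$ into subquotients, replaces one of them by an equivalent crossed module, and transports the action at each stage. Besides an analysis of the Abelian case [BM, §4], it rests on three results.

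- An iterated crossed product theorem for extensions of crossed modules [BM, Theorem 5.2]. This is proved for strict actions and then extended by the Packer–Raeburn stabilisation trick.
- An equivalence between the 2-categories of actions of equivalent crossed modules [BM, Theorem 3.5]. This is proved by descent along groupoid equivalences.
- Normal forms for $(N,\bar H)$ [BM, Theorems 3.11 and 3.14]. The general one uses the approximation of almost connected groups by Lie groups and the vanishing of $\pi_2$ for Lie groups.

**What is new.** The proof below uses none of these results. Two observations make this possible.

First, all the algebras in the theorem come from a chain of crossed modules whose arrows all point towards $(G,H)$. So actions of crossed modules only have to be pulled back. The only actions we construct are actions of ordinary quotient groups, and we realise them as spaces of operators, where the algebraic axioms are automatic.

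Second, taking a unit fibre just sets certain central unitaries equal to $1$. This does not depend on the topology of the group indexing them, so we may give that group the discrete topology. Then $Y$ is compact with no further work. The remaining group theory needs only basic Lie theory and the structure theorem for locally compact *Abelian* groups.

**Credit for ingredients.** Lemma 1 is a variant of [BM, Proposition 4.3]. Lemma 2 is the part of [BM, Theorem 3.5] that concerns crossed products, here with a direct proof. Lemma 3 adapts Fell's partial cross-sectional bundle [FD, VIII.6]; see [Gr, BM2, BF] for related results on groups and groupoids. The universal cover and the lattice in Lemma 4 come from [BM, Theorem 3.11]. Replacing a zigzag by one group $E$ is in the spirit of Noohi's butterflies [No]. All four lemmas are proved here.

## 2. Conventions

We write $[S]$ for the closed linear span of $S$. We often use that continuous open surjections are quotient maps and are preserved by base change.

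**Banach bundles.** We use these standard facts over locally compact base spaces [FD, II.13–15 and Appendix C].

- **(B1)** Compactly supported continuous sections over a closed subset, such as a point, extend to the whole base.
- **(B2)** Given a family of Banach spaces, a pointwise dense vector space of sections with continuous norms determines a unique Banach bundle topology making these sections continuous.
- **(B3)** Continuity of a fibrewise contractive linear, conjugate-linear or bilinear bundle map can be tested on pointwise total families of continuous sections.
- **(B4)** Integrating a continuous, compactly supported family of sections gives a continuous section.

**Actions.** An *action of $(G,H)$ by correspondences* on $A$ consists of two pieces of data. The first is a Fell bundle $\mathcal A$ over $G$ with $\mathcal A_1=A$ that is saturated: $[\mathcal A_g\mathcal A_t]=\mathcal A_{gt}$. The second is a homomorphism $h\mapsto\upsilon_h$ from $H$ to the unitary multipliers of $\mathcal A$. We require that $\upsilon_h$ has degree $\partial h$, that $(h,a)\mapsto\upsilon_ha$ is continuous, and that
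$$a\,\upsilon_h=\upsilon_{c_g(h)}\,a\qquad(a\in\mathcal A_g).\tag{1}$$
A group action is the case $H=1$.

This is [BM, Definition 2.10]. To translate from the data $(\alpha,\omega,\eta)$ of [BM, Definition 2.1], put $\mathcal A_g=\alpha_{g^{-1}}$ with product $\omega$. This identifies group actions by correspondences with saturated Fell bundles [BMZ, Theorem 3.17]. Then put $\upsilon_h(ab)=\eta_{h^{-1}}(a)b$ for $a\in A$, $b\in\mathcal A$. The three axioms for $\eta$ say that $\upsilon$ is multiplicative, satisfies (1), and is continuous.

Actions pull back along homomorphisms of crossed modules, without changing $A$.

**Crossed products.** A *pre-representation* on a Hilbert module $V$ is a fibrewise linear map $\rho\colon\mathcal A\to\mathbb B(V)$ that preserves products and adjoints and satisfies
$$[\rho(A)V]=V,\qquad \rho(a\upsilon_h)=\rho(a).$$
It is contractive and extends to multipliers, with $\rho(\upsilon_h)=1$. A *representation* is a strongly continuous pre-representation.

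The crossed product $A\rtimes(G,H)$ is the C\*-algebra with a universal representation $\iota$ in its multiplier algebra. By the universal property of $C^*(\mathcal A)$ ([FD, Chapter VIII]; see also [BHM]), it is the quotient of $C^*(\mathcal A)$ by the relations $\upsilon_h=1$. As usual, a natural bijection between the representations of two actions yields an isomorphism of their crossed products.

**Transversality and equivalence.** A continuous homomorphism $\varphi\colon E\to G$ of locally compact groups is *transversal* for $(G,H)$ if
$$E\times H\to G,\qquad(e,h)\mapsto\varphi(e)\partial(h),$$
is an open surjection. The *pull-back* of $(G,H)$ along $\varphi$ is the crossed module $(E,P)$ with
$$P=E\times_GH=\{(e,h):\varphi(e)=\partial h\},$$
where $\partial(e,h)=e$ and $c_t(e,h)=(tet^{-1},c_{\varphi(t)}h)$.

A homomorphism $(\theta,\psi)\colon(G_1,H_1)\to(G_2,H_2)$ is an *equivalence* in the sense of [BM, Definition 3.2] if the $H_1$-action $h\cdot(g,k)=(g\,\partial(h)^{-1},\psi(h)k)$ on $G_1\times H_2$ is free and proper, with orbit map $(g,k)\mapsto\theta(g)\partial(k)$ onto $G_2$. Orbit maps are open, and the orbit of $(1,1)$ is homeomorphic to $H_1$. Hence
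$$\theta\text{ is transversal, and }(\partial,\psi)\colon H_1\to G_1\times_{G_2}H_2\text{ is a homeomorphism.}\tag{2}$$
Two crossed modules are *equivalent* if a zigzag of equivalences joins them.

## 3. The factorisation

In Lemmas 1–3, $(G,H)$ is any crossed module acting on $A$.

**Lemma 1 (fibres).** *Let $M\subseteq H$ be a closed $G$-invariant subgroup containing all $c_g(h)h^{-1}$. Give $\Gamma=H/M$ either the quotient topology or the discrete topology. Then $\Gamma$ is Abelian, and $A\rtimes(G,M)$ is a $C_0(\widehat\Gamma)$-algebra with unit fibre $A\rtimes(G,H)$.*

*Proof.* Taking $g\in\partial H$ shows that $M$ contains all commutators. The unitary multiplier $\iota(\upsilon_h)$ of $A\rtimes(G,M)$ depends only on $hM$, so it is central by (1). These unitaries integrate to a nondegenerate central action of $C^*(\Gamma)=C_0(\widehat\Gamma)$. A representation factors through the unit fibre exactly when $\Gamma$ acts trivially, that is, when it is a representation for $(G,H)$. ∎

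**Lemma 2 (transversal pull-back).** *If $(E,P)$ is the pull-back of $(G,H)$ along a transversal $\varphi$, then $A\rtimes(E,P)\cong A\rtimes(G,H)$.*

*Proof.* We show that pulling back representations is bijective. Write elements of $\varphi^*\mathcal A$ as $(e,b)$ with $b\in\mathcal A_{\varphi(e)}$. The map
$$\varphi^*\mathcal A\times H\to\mathcal A,\qquad(e,b,h)\mapsto b\upsilon_h,$$
is an open surjection. Indeed, after the change of variable $a=b\upsilon_h$, it is a base change of $E\times H\to G$.

So a representation $\sigma$ for $(E,P)$ has only one possible preimage, namely
$$\rho(b\upsilon_h)=\sigma(e,b).$$
If $(e,b,h)$ and $(e',b',h')$ have the same image in $\mathcal A$, then $p=(e^{-1}e',hh'^{-1})$ lies in $P$ and $(e',b')=(e,b)\upsilon_p$. Thus $\rho$ is well defined. It is strongly continuous because open surjections are quotient maps. It is fibrewise linear, nondegenerate and $\upsilon$-invariant by construction. It preserves products and adjoints because (1) lets us move every $\upsilon$ to the right. ∎

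The next two lemmas are proved in Sections 4 and 5.

**Lemma 3 (quotient groups).** *Let $N$ be a closed normal subgroup of $G$ containing $\partial H$. Then $G/N$ acts by correspondences on $D=A\rtimes(N,H)$, and $D\rtimes(G/N)\cong A\rtimes(G,H)$.*

A *chart* for a crossed module $(G,H)$ consists of

- a transversal homomorphism $\varphi\colon E\to G$;
- a closed normal subgroup $R\subseteq E$ with $E/R$ Abelian;
- a continuous map $s\colon R\to H$ with $\partial\circ s=\varphi|_R$.

**Lemma 4 (charts).** *Under the hypothesis of the Theorem, $(N,\bar H)$ has a chart with $E/R$ compact.*

**Proof of the Theorem.** Fix such a chart. Since $H\to\bar H$ is an open surjection, $\varphi$ is also transversal for $(N,H)$. Let $(E,P)$ be the pull-back of $(N,H)$, and put
$$M=\{(e,h)\in P:e\in R\}.$$
Since $E/R$ is Abelian, $M$ contains $c_t(p)p^{-1}$ for all $t\in E$, $p\in P$. Let $K=E/R$, and let $Y$ be the dual of the *discrete* group $P/M$. Both are compact Abelian.

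The map $M\to R$ is the base change of $H\to\bar H$ along $s$. So it is an open surjection with kernel $Z$. In other words, $1\to R$ is transversal for $(R,M)$, with pull-back $(1,Z)$.

Now pull the action back along the chain
$$(1,1)\to(1,Z)\to(R,M)\to(E,M)\to(E,P)\to(N,H)\to(G,H).$$
Starting from $A\rtimes(1,1)=A$, the six arrows give the following.

| Lemma | Conclusion |
|---|---|
| 1 | $A$ is a $C_0(X)$-algebra with unit fibre $A_1=A\rtimes(1,Z)$. |
| 2 | $A_1\cong A\rtimes(R,M)$. |
| 3 | $K$ acts on $A_1$, and $A_2=A_1\rtimes K\cong A\rtimes(E,M)$. |
| 1 | $A_2$ is a $C(Y)$-algebra with unit fibre $A_3=A\rtimes(E,P)$. |
| 2 | $A_3\cong A\rtimes(N,H)$. |
| 3 | $L$ acts on $A_3$, and $A_3\rtimes L\cong A\rtimes(G,H)$. |

The chain does not depend on the action, and Section 6 shows that Lemmas 1–3 are natural. ∎

## 4. Proof of Lemma 3

Let $Q=G/N$. We obtain the Fell bundle over $Q$ by integrating one pre-representation of $\mathcal A$ over the cosets of $N$.

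**Step 1: integration over cosets.** Call a pre-representation $\rho$ *$N$-continuous* if all maps $a\mapsto\langle v,\rho(a)w\rangle$ are continuous on $\mathcal A|_N$. Then $\langle\rho(a)v,\rho(b)v\rangle=\langle v,\rho(a^*b)v\rangle$ is jointly continuous for $a,b$ over a fixed coset. Expanding $\|\rho(a)v-\rho(b)v\|^2$ shows that $\rho$ is strongly continuous over each coset.

For $x=gN$, write $\int_x\phi(t)\,dt=\int_N\phi(gn)\,dn$, using left Haar measure on $N$. Let $\delta\colon G\to\mathbb R_{>0}$ be the continuous homomorphism with $\int_N\phi(gng^{-1})\,dn=\delta(g)\int_N\phi(n)\,dn$. It restricts to the modular function of $N$, so
$$\int_{x^{-1}}\phi(t^{-1})\delta(t)^{-1}dt=\delta(g)\int_N\phi(ng)\,dn=\int_x\phi(t)\,dt.$$

For $f,k\in C_c(\mathcal A)$ and $a\in\mathcal A_g$, define sections
$$(ak)(t)=a\,k(g^{-1}t),\qquad f*_xk=\int_xf(t)k\,dt,\qquad f^\sharp(t)=\delta(t)^{-1}f(t^{-1})^*.$$
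By compactness, $a\mapsto ak$ is continuous for the supremum norm, with supports locally in a fixed compact set. Hence $a\mapsto ak$ and $x\mapsto f*_xk$ are continuous maps into $C_c(\mathcal A)$ for the norm $\|k\|_I=\sup_y\int_y\|k(t)\|\,dt$.

For $N$-continuous $\rho$, put $\rho_x(f)=\int_x\rho(f(t))\,dt$. Then $\|\rho_x(f)\|\le\|f\|_I$, and
$$\rho(a)\rho_y(k)=\rho_{gy}(ak),\qquad\rho_x(f)\rho_y(k)=\rho_{xy}(f*_xk),\qquad\rho_x(f)^*=\rho_{x^{-1}}(f^\sharp).\tag{3}$$
The first identity is left invariance of the measures. The second follows by integrating the first. The third is the inversion formula above.

The restriction of $\rho$ to $\mathcal A|_N$ integrates to a representation of $D$, which sends the class of $f|_N$ to $\rho_1(f)$. These classes are dense in $D$ by (B1).

**Step 2: an $N$-continuous $\pi$ that is faithful on $D$.** Let $\iota$ be the universal representation of $\mathcal A|_N$ on $D$, and let $V_g=\mathcal A_g\otimes_AD$. For $n\in N$, the map
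$$V_{gn}\to V_g,\qquad ab\otimes d\mapsto a\otimes\iota(b)d\qquad(a\in\mathcal A_g,\ b\in\mathcal A_n),$$
preserves inner products. By saturation it has dense domain and range, so it is unitary. These unitaries are compatible with composition. They therefore identify all $V_g$ with $g\in x$ with one Hilbert $D$-module $V_x$, in which
$$\langle a\otimes d,\,a'\otimes d'\rangle=d^*\iota(a^*a')d'\qquad(a,a'\in\mathcal A|_x).\tag{4}$$

Left multiplication respects the identifications. So $\pi(a)(a'\otimes d)=aa'\otimes d$ defines adjointable operators on $\bigoplus_{x\in Q}V_x$. By (1), for a suitable $h'\in H$,
$$\upsilon_ha'\otimes d=a'\upsilon_{h'}\otimes d=a'\otimes d.$$
Thus $\pi$ is a pre-representation, and it is $N$-continuous by (4). On the summand $V_N=D$, the bundle $\mathcal A|_N$ acts by $\iota$, so $D$ acts faithfully.

Consequently, (3) gives for every $N$-continuous $\rho$
$$\|\rho_x(f)\|^2=\|\rho_1(f^\sharp*_{x^{-1}}f)\|\le\|\pi_1(f^\sharp*_{x^{-1}}f)\|=\|\pi_x(f)\|^2.\tag{5}$$

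**Step 3: the bundle.** Let $\mathcal B_x$ be the norm closure of $\pi_x(C_c(\mathcal A))$. Then $\mathcal B_1=D$, and (3) gives $\mathcal B_x\mathcal B_y\subseteq\mathcal B_{xy}$ and $\mathcal B_x^*=\mathcal B_{x^{-1}}$.

By the last equality in (5), the sections $x\mapsto\pi_x(f)$ have continuous norms. So they make $\mathcal B$ a Banach bundle, by (B2). The map $(y,k)\mapsto\pi_y(k)$ is jointly continuous for $\|\cdot\|_I$. By (3) and (B3), the product, the involution, and the map
$$\mathcal A\times\mathcal B\to\mathcal B,\qquad(a,b)\mapsto\pi(a)b,\tag{6}$$
are continuous. Thus $\mathcal B$ is a Fell bundle over $Q$, and each $\pi(a)$ is a multiplier of it.

To see that $\mathcal B$ is saturated, let $g\in x$ and $b\in\mathcal B_y$. In $\pi_x(f)b=\int_x\pi(f(t))b\,dt$ the integrand is norm continuous. Letting $f$ concentrate at $g$ gives $\pi(\mathcal A_g)\mathcal B_y\subseteq[\mathcal B_x\mathcal B_y]$. Since $D=[\pi(A)D]$ and $A=[\mathcal A_g\mathcal A_{g^{-1}}]$,
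$$\mathcal B_{xy}=[D\mathcal B_{xy}]=[\pi(\mathcal A_g)\pi(\mathcal A_{g^{-1}})\mathcal B_{xy}]\subseteq[\pi(\mathcal A_g)\mathcal B_y]\subseteq[\mathcal B_x\mathcal B_y].$$
So $\mathcal B$ is an action of $Q$ on $D$.

**Step 4: its representations.** By (5) and (3), each $N$-continuous $\rho$ defines a pre-representation $\hat\rho$ of $\mathcal B$ with
$$\hat\rho(\pi_x(f))=\rho_x(f),\qquad\hat\rho(\pi(a)b)=\rho(a)\hat\rho(b).\tag{7}$$
The second formula says that $\hat\rho\circ\pi=\rho$. If $\rho$ is a representation, then each map $x\mapsto\rho_x(f)v$ is continuous, so $\hat\rho$ is a representation by (B3).

Conversely, let $\sigma$ be a representation of $\mathcal B$. Then $\rho=\sigma\circ\pi$ is a representation for $(G,H)$, because (6) is continuous. Moreover,
$$\rho_x(f)\sigma(b)v=\int_x\sigma\big(\pi(f(t))b\big)v\,dt=\sigma(\pi_x(f))\sigma(b)v,$$
so $\hat\rho=\sigma$. Hence $\sigma\mapsto\sigma\circ\pi$ is a natural bijection of representations, and $D\rtimes Q\cong A\rtimes(G,H)$. ∎

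## 5. Proof of Lemma 4

We first find a chart under each of the two hypotheses. Then we make $E/R$ compact.

Note that $\varphi\colon E\to N$ is transversal for $(N,\bar H)$ as soon as $E\times\bar H\to N$ is open. Indeed, the image is then an open dense subgroup of $N$.

**Crossed modules equivalent to Abelian ones.** An Abelian crossed module has the chart $\varphi=\mathrm{id}$, $R=1$. So it suffices to transport charts in both directions along an equivalence $(\theta,\psi)\colon(G_1,H_1)\to(G_2,H_2)$.

A chart $(\varphi,R,s)$ for the source gives the chart $(\theta\varphi,R,\psi s)$ for the target. For transversality, note that the open surjection $E\times H_1\times H_2\to G_1\times H_2\to G_2$ factors through the continuous surjection $(e,h,k)\mapsto(e,\psi(h)k)$ onto $E\times H_2$.

Given a chart $(\varphi,R,s)$ for the target, put
$$E'=\{(g,k,e)\in(G_1\ltimes H_2)\times E:\ \theta(g)\partial(k)=\varphi(e)\}.$$
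This is a closed subgroup. Its projections to $E$ and to $G_1$ are open surjections, by base change from the transversality of $\theta$ and of $\varphi$, respectively. In particular, $E'\to G_1$ is transversal. Let $R'\subseteq E'$ be the preimage of $R$, so that $E'/R'\cong E/R$. By (2), the required continuous lift on $R'$ is
$$(g,k,e)\mapsto(g,s(e)k^{-1})\in G_1\times_{G_2}H_2\cong H_1.$$

**Lie groups.** Here $N$ and $\bar H$ are Lie groups, and $\partial\colon\bar H\to N$ is an injective immersion. It gives an inclusion of Lie algebras $\mathfrak h\subseteq\mathfrak n$.

For $h\in\bar H$, the smooth map $g\mapsto\partial(h)g\,\partial(h)^{-1}g^{-1}$ on $N$ has the continuous lift $g\mapsto h\,c_g(h)^{-1}$ to $\bar H$. A continuous lift through an immersion is smooth. Differentiating at $1$ gives $(\operatorname{Ad}(\partial h)-1)\mathfrak n\subseteq\mathfrak h$. By density, this holds with any element of $N$ in place of $\partial h$. Differentiating again shows that $\mathfrak h$ contains all brackets in $\mathfrak n$.

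Let $E$ be the universal cover of the identity component of $N$. The map $\varphi\colon E\to N$ is open, hence transversal. The projection $\mathfrak n\to\mathfrak n/\mathfrak h$ integrates to a homomorphism from $E$ to the vector group $\mathfrak n/\mathfrak h$. Let $R$ be the identity component of its kernel. It is closed and normal with Lie algebra $\mathfrak h$, so $E/R$ is Abelian.

On $\mathfrak h$ we have $\varphi\circ\exp_R=\partial\circ\exp_{\bar H}$. Hence the homomorphism $s=\partial^{-1}\varphi$ is defined on the connected group $R$ and is continuous near $1$, thus everywhere. This gives a chart.

**Making $E/R$ compact.** Take any chart for $(N,\bar H)$. Like every locally compact Abelian group, $E/R$ has an open subgroup $\mathbb R^n\times C$ with $C$ compact [Ru, Theorem 2.4.1]. Replace $E$ by the preimage of this subgroup. Transversality is preserved by the note above.

The subgroup $\Delta=\varphi^{-1}(\partial\bar H)$ contains $R$ and is dense in $E$. Indeed, if $U\subseteq E$ is open and nonempty, then $\varphi(U)\partial\bar H$ is open and so meets $\partial\bar H$.

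Choose $n$ elements of $\Delta$ whose images in $\mathbb R^n$ form a basis. Their images in $\mathbb R^n\times C$ generate a discrete cocompact subgroup. Let $R_0\subseteq\Delta$ be its preimage in $E$. The homomorphism $\partial^{-1}\varphi\colon R_0\to\bar H$ is continuous, since it agrees with $s$ on the open subgroup $R$ of $R_0$. Replacing $R$ by $R_0$ gives the required chart. ∎

## 6. Naturality

Let $\mathcal A$ and $\mathcal A'$ be actions of a crossed module $(G,H)$. Primes mark objects built from $\mathcal A'$.

An *equivariant correspondence* from $\mathcal A$ to $\mathcal A'$ is a correspondence $F$ from $A$ to $A'$, with an extension of the left $A$-action to a continuous action of $\mathcal A$ on the Banach bundle $(F\otimes_{A'}\mathcal A'_t)_{t\in G}$. This action adds degrees, preserves adjoints and commutes with right multiplication by $\mathcal A'$, and $\upsilon_h$ acts as $1\otimes\upsilon'_h$. This is [BM, Definition 2.13]. The unitaries in [BM, Definition 2.3] are the inverses of the maps $\mathcal A_g\otimes_AF\to F\otimes_{A'}\mathcal A'_g$, $a\otimes\xi\mapsto a\xi$. Equivariant correspondences pull back just as actions do.

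Given a pre-representation $\rho$ of $\mathcal A'$ on $V$, write $(\xi\otimes b)\cdot v=\xi\otimes\rho(b)v$. By saturation, this identifies $(F\otimes\mathcal A'_t)\otimes V$ with $F\otimes V$ for each $t$. So
$$(F\otimes\rho)(a)(\zeta\cdot v)=(a\zeta)\cdot v\qquad(\zeta\in F\otimes\mathcal A'_t)$$
defines a pre-representation of $\mathcal A$ on $F\otimes V$. It does not depend on $t$, because $a$ commutes with right multiplication. It is continuous, or $N$-continuous, if $\rho$ is.

The same formula defines composites of equivariant correspondences. The crossed product functor sends $F$ to
$$F\rtimes(G,H)=F\otimes_{A'}\big(A'\rtimes(G,H)\big),$$
with left action $F\otimes\iota'$. We now check the three lemmas.

**Lemma 1.** On $F\rtimes(G,M)$, the multiplier $\upsilon_h$ acts as $1\otimes\iota'(\upsilon'_h)$. Since $\iota'(\upsilon'_h)$ is central, this is also right multiplication by it. So the correspondence is $C_0(\widehat\Gamma)$-linear. Its unit fibre is obtained by tensoring with $A'\rtimes(G,H)$, and hence is $F\rtimes(G,H)$.

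**Lemma 2.** The formula for $F\otimes\rho$ commutes with pull-back. So the isomorphisms of the lemma identify $F\rtimes(E,P)$ with $F\rtimes(G,H)$.

**Lemma 3.** Put $\tilde F=F\rtimes(N,H)=F\otimes_{A'}D'$, so that $\tilde F\otimes_{D'}\mathcal B'_y=F\otimes_{A'}\mathcal B'_y$. The map (6) defines an $N$-continuous pre-representation $\lambda'$ of $\mathcal A'$ on the Hilbert $D'$-module $\bigoplus_y\mathcal B'_y$. Applying (7) to $F\otimes\lambda'$ gives an action of $\mathcal B$ on $\tilde F\otimes\mathcal B'$, namely
$$\pi_x(f)(\xi\otimes b)=\int_x(f(t)\xi)\cdot b\;dt\qquad(\xi\in F,\ b\in\mathcal B').\tag{8}$$
This action adds degrees and commutes with right multiplication. The integrand is jointly continuous in $(t,b)$ because (6) is continuous. So the action is continuous by (B4) and (B3). Thus $\tilde F$ is a $Q$-equivariant correspondence.

Let $\rho$ be any $N$-continuous pre-representation of $\mathcal A'$ on $V$. Applying (8) to vectors of $V$ and using (7) gives
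$$\tilde F\otimes\hat\rho=\widehat{F\otimes\rho}\qquad\text{on }\tilde F\otimes_{D'}V=F\otimes_{A'}V.$$
For the universal representation, this says that $\tilde F\rtimes Q=F\rtimes(G,H)$. So the isomorphism in Lemma 3 is natural. For $\rho=F'\otimes\lambda''$, where $F'$ goes from $\mathcal A'$ to $\mathcal A''$, it says that $F\mapsto\tilde F$ respects composition. By (8) it also respects identities.

In all three cases, an isomorphism $W$ of equivariant correspondences induces $W\otimes1$. All the identifications used are the canonical unit and associativity isomorphisms of tensor products. They therefore commute with $W\otimes1$ and satisfy the coherence conditions. This completes the proof of the Theorem. ∎

## 7. Two remarks

**The groups of [BM] are recovered.** Transporting a chart along an equivalence changes neither $E/R$ nor its subgroup $\varphi^{-1}(\partial H)/R$, which is $P/M$ as an abstract group. Suppose we start, as in [BM, §6], from a model $H_5\hookrightarrow G_5$ with $G_5$ compact Abelian and $H_5$ discrete. Then we obtain exactly $K=G_5$ and $Y=\widehat{H_5}$. In the Lie case, our construction makes $K$ a torus of dimension $\dim N-\dim\bar H$.

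**The extension theorem also follows.** Let $(G_1,H_1)\to(G_2,H_2)\to(G_3,H_3)$ be a strict extension, and let $(G_2,H_2)$ act on $A$. Apply Lemma 3 to $(G_2,H_1)$ with $N=G_1$. This gives a bundle $\mathcal B$ over $G_3$ with unit fibre $A\rtimes(G_1,H_1)$.

For $h\in H_2$, the multiplier $\pi(\upsilon_h)$ depends only on $hH_1\in H_3$, and does so continuously by (6). These multipliers satisfy (1), because $c_t(h)H_1$ is constant as $t$ runs over a coset of $G_1$. So $\mathcal B$ is an action of $(G_3,H_3)$. Since $\hat\rho(\pi(\upsilon_h))=\rho(\upsilon_h)$, Step 4 gives
$$\big(A\rtimes(G_1,H_1)\big)\rtimes(G_3,H_3)\cong A\rtimes(G_2,H_2).$$
This is the isomorphism of [BM, Theorem 5.2], obtained without stabilisation.
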